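\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\thispagestyle{empty}

\begin{center}
{\LARGE\bf Asymmetry of the total neutrino flux from\\ rotating radiating stars in general relativity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1.5cm}

\begin{abstract}
The north--south asymmetry of the neutrino flux escaping from a rotating star is computed from the two-component Weyl equation, treated as a test field on the radiating Kerr metric. All angular modes are summed, nothing is expanded in the rotation parameter, and the mass $m(u)$ may vary at any rate. The leading high-frequency asymmetry is proved to be the sum of an explicit term, which does not contain $m(u)$, and an integral over null geodesics. For a surface at rest in the principal frame the integral vanishes when the mass is constant, and is small when the mass varies slowly or the emission is collimated. Antineutrinos are then emitted preferentially along the angular momentum and neutrinos against it.
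\end{abstract}

\newpage

Vilenkin \cite{vil} and Leahy and Unruh \cite{lu} found that a Kerr black hole sends neutrinos unequally into its two hemispheres, and Vilenkin also obtained the parity-violating current of rotating thermal radiation. Perez-Gonzalez \cite{pg} has evaluated the black hole mode sums numerically. Wu and Cai \cite{wc} found a spin--rotation term in the Hawking spectrum of a hole of variable mass. For a star which loses mass, Garcia de Andrade \cite{gda} obtained a neutrino current that depends on the sign of the rotation parameter $a$. His field is a single axisymmetric mode with one spinor component. It is derived for $r\gg a$ and is singular on the axis.

Helicity corrections to geometrical optics have since been formulated in general spacetimes \cite{ckt,ok}. Oancea \cite{oan} has recently integrated the corrected ray equations in a class of stationary type D metrics by means of their Killing--Yano tensor. Lima and Belchior \cite{lb}, following Leite, Dolan and Crispino \cite{ldc}, have obtained the high-frequency helicity asymmetry of photon absorption by a Kerr black hole, to first order in $a$, from partial waves. These calculations rely on conservation laws or on separability, and both are lost when the mass varies.

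In this report we obtain the asymmetry of the whole escaping flux for finite $a$ and variable mass, with an error estimate. To our knowledge no such formula was available. The general result is (\ref{main}), and its closed form is (\ref{closed}). Separation of variables is replaced by an operator Riccati equation in the radius. We use the Newman--Penrose (NP) formalism and units $G=c=\hbar=1$.

A Weyl spinor with dyad components $\psi_0,\psi_1$ has the conserved current
\begin{equation}
J^\mu=|\psi_1|^2l^\mu+|\psi_0|^2n^\mu-\psi_1\bar\psi_0m^\mu-\psi_0\bar\psi_1\bar m^\mu
\end{equation}
and obeys \cite{teu}
\begin{equation}
(D+\epsilon-\rho)\psi_1=(\bar\delta+\pi-\alpha)\psi_0,\qquad
(D'+\mu-\gamma)\psi_0=(\delta+\beta-\tau)\psi_1, \label{np}
\end{equation}
where $D,D',\delta$ are the derivatives along $l^\mu,n^\mu,m^\mu$. The background is the radiating Kerr metric \cite{ck},
\begin{equation}
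ds^2=\frac{\Delta}{\Sigma}\,l^2+2\,l\,dr-\Sigma\,d\theta^2
-\frac{\sin^2\theta}{\Sigma}\big[a\,du-(r^2+a^2)d\varphi\big]^2,
\end{equation}
with $l=du-a\sin^2\theta\,d\varphi$, $\Sigma=r^2+a^2\cos^2\theta$ and $\Delta=r^2-2m(u)r+a^2$. The exterior of the star is $r\ge R$. The numbers $a$ and $R$ are constant, and $m$ is any smooth function with $0\le 2m(u)<R$. With $\rho=-1/(r-ia\cos\theta)$ the tetrad gives
\begin{gather}
D=\partial_r,\qquad D'=\Sigma^{-1}\big[(r^2+a^2)\partial_u+a\partial_\varphi-\tfrac12\Delta\partial_r\big],\\
\delta=-\frac{\bar\rho}{\sqrt2}\,(ia\sin\theta\,\partial_u+\partial_\theta+i\csc\theta\,\partial_\varphi).
\end{gather}
The other spin coefficients in (\ref{np}) do not contain $\dot m$:
\begin{equation}
\epsilon=0,\quad \beta=-\frac{\bar\rho\cot\theta}{2\sqrt2},\quad \pi-\alpha=\bar\beta,\quad
\tau=-\frac{ia\sin\theta}{\sqrt2\,\Sigma},\quad \gamma-\mu=\frac{r-m}{2\Sigma}.
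\end{equation}
Put $\psi_1=-\rho G$ and $\psi_0=i\sqrt2F$. Since $D\rho=\rho^2$ and $\delta\rho=\rho\tau$, equations (\ref{np}) become exactly
\begin{equation}
i\partial_rG=A^*F,\qquad \big[2K-i(\Delta\partial_r+r-m)\big]F=AG, \label{sys}
\end{equation}
where
\begin{equation}
A=\partial_\theta+\tfrac12\cot\theta+ia\sin\theta\,\partial_u+i\csc\theta\,\partial_\varphi,\qquad
K=i\big[(r^2+a^2)\partial_u+a\partial_\varphi\big].
\end{equation}
Adjoints refer to $L^2(du\,do)$, with $do=\sin\theta\,d\theta\,d\varphi$. The operator $A$ does not commute with $\Delta$ when $a\dot m\neq0$, which is why the usual separation fails.

The fields $G$ and $F$ have spin weights $-\frac12$ and $\frac12$, so their azimuthal numbers are half-odd integers. Only the mode $e^{i\varphi/2}$ of $G$ survives on the northern axis. Outgoing waves of positive frequency therefore have helicity $+\frac12$ and describe antineutrinos. The isometry $\theta\to\pi-\theta$ turns each statement about them into one about neutrinos.

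We need an estimate which compares approximate and exact solutions. Conservation of the current says that $\partial_rj^r+\partial_uj^u$ is a divergence on the sphere, where
\begin{equation}
j^r=|G|^2-\Delta|F|^2,\qquad j^u=2(r^2+a^2)|F|^2-2a\sin\theta\,{\rm Re}(\bar GF).
\end{equation}
The density on the slices of constant $t=u+r$ is
\begin{equation}
e=j^r+j^u=|G-a\sin\theta\,F|^2+(\Sigma+2mr)|F|^2 ,
\end{equation}
which is uniformly comparable to $|G|^2+r^2|F|^2$. Thus (\ref{sys}) is symmetric hyperbolic in $t$, and prescribing $G=g$ at $r=R$ is a noncharacteristic, maximally dissipative boundary condition. The surface emits $G$ and absorbs $F$. For such problems each smooth $g$ of compact support determines a unique smooth solution which vanishes at early times, and the speed of propagation is finite \cite{lp}.

Suppose that $(G,F)$ vanishes at early times, has compact support on each slice, has $G=0$ at $r=R$, and solves (\ref{sys}) with an extra term $Q$ in the second equation. Then
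\begin{equation}
\sup_t\int e\,dr\,do\le C\int(1+u^2)\,r^{-2}|Q|^2\,du\,dr\,do, \label{est}
\end{equation}
with $C$ depending only on $a$ and $R$. To see this, multiply the conservation law by $w=\pi-\arctan u$, a weight of the kind introduced by Alinhac \cite{ali}. The boundary term $-w\Delta|F|^2$ is nonpositive, and $j^u\ge r^2|F|^2-a^2r^{-2}|G|^2$. Hence
\[
\frac{d}{dt}\int we\le\int\Big[\frac{a^2r^{-2}|G|^2-r^2|F|^2}{1+u^2}+3\pi|F||Q|\Big]
\le\frac{C}{1+t^2}\int we+C\int\frac{1+u^2}{r^2}|Q|^2,
\]
because $1+t^2\le C(1+u^2)r^2$. Gronwall's inequality gives (\ref{est}).

This already explains the solution of \cite{gda}. If $F=0$, then (\ref{sys}) reduces to $\partial_rG=AG=0$. For every $a$ and $m(u)$ the modes are
\begin{equation}
G=e^{-i\nu u+ik\varphi}\,e^{a\nu\cos\theta}\,\tan^k(\theta/2)\,\sin^{-1/2}\theta . \label{null}
\end{equation}
The field of \cite{gda} is the large-$r$ form of the case $k=0$. For the admissible values $|k|\ge\frac12$, $|G|^2$ fails to be integrable at one pole.

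There are nevertheless smooth solutions close to (\ref{null}). The function
\[
g_0=e^{i\varphi/2}\sec(\theta/2)\exp(-i\nu\xi-\xi^2/R^2),\qquad \xi=u+ia\cos\theta,
\]
satisfies $Ag_0=0$ and is singular only at the south pole. Let $a\nu>0$. Obtain $g$ from $g_0$ by a smooth cut-off in $\theta_0<\theta<\pi$, and by another placed far enough out in the Gaussian tail in $u$. For large $a\nu$ we have $\|g\|^2\ge c\,e^{2a\nu}/(a\nu)$ and $\|(1+u^2)^{1/2}Ag\|\le Ce^{a\nu\cos\theta_0}$. By (\ref{est}), the exact solution with datum $g$ differs from $(g,0)$ by a relative error $O(\sqrt{a\nu}\,e^{-a\nu(1-\cos\theta_0)})$, uniformly in $m(u)$. Such a beam is not yet an asymmetry of the star, since the remaining modes could compensate for it. We must sum over all of them.

Let the emitted frequencies be of order $1/h$, with $h$ small. From now on $A$ and $K$ stand for $hA$ and $hK$, and they act on $G\sqrt{\sin\theta}$ and $F\sqrt{\sin\theta}$. We use Weyl symbols, with $\omega,p,k$ standing for $ih\partial_u,-ih\partial_\theta,-ih\partial_\varphi$. The phase space measure is $d\Gamma=du\,d\omega\,d\theta\,dp\,d\varphi\,dk$, and the bracket is fixed by $\{u,\omega\}=\{p,\theta\}=\{k,\varphi\}=1$. We recall the rules of this calculus \cite{zw}. A product has the symbol $XX'+\frac{h}{2i}\{X,X'\}+O(h^2)$, and a commutator has the symbol $\frac hi\{X,X'\}+O(h^3)$. Symbols are independent of coordinates up to $O(h^2)$, and the trace is $(2\pi h)^{-3}$ times the integral of the symbol.

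The symbols of $K$ and $A$ are
\begin{equation}
K=(r^2+a^2)\omega-ak,\qquad v=W+ip,\qquad W=a\omega\sin\theta-k\csc\theta .
\end{equation}
The symbol of $A^*A$ is $s-hB$, where
\begin{equation}
s=p^2+W^2,\qquad B=\{p,W\}=(a\omega+k\csc^2\theta)\cos\theta .
\end{equation}
For constant mass $s$ is Carter's constant. Define
\begin{equation}
S=\sqrt{K^2-\Delta s},\qquad q=\frac1{K+S},\qquad H=sq .
\end{equation}
The null condition is $2KH-\Delta H^2=s$, with radial momentum $-H$. So $H$ generates the outgoing null geodesics with $r$ as parameter. We call its flow from $R$ to $r$ $\Lambda_r$, and put $\Lambda=\Lambda_\infty$. The points with $s=0$ are fixed by the flow. They are the principal null rays.

The star emits an incoherent mixture of data $g_j$, all supported in one bounded interval of $u$, with density matrix $P=\sum_jg_jg_j^*$. We take for $P$ a symmetrically ordered function of time, energy, angular momentum and the squared tangential Dirac operator $A^*A$. Precisely, $P\ge0$ is a pseudodifferential operator with symbol
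\begin{equation}
f-hBf_s+O(h^2),\qquad f=f(u,\omega,k,s)\ge0, \label{law}
\end{equation}
microlocalized on the support of $f$, and $f$ is smooth with compact support. Subscripts $u$ and $s$ denote partial derivatives in these variables. The influence of the ordering is examined at the end.

We impose one \emph{escape condition}: every ray which starts in the support of $f$ reaches $r=\infty$, and $K,S\ge cr^2$ along these rays for some $c>0$. The quantity to be found is
\begin{equation}
N_t(\chi)=\sum_j\int_{t={\rm const}}\chi(\theta)\,e_j\,dr\,do \qquad (t\to\infty),
\end{equation}
where $e_j$ is the density of the exact solution with datum $g_j$. The weight $\chi$ is smooth on the sphere and satisfies $\chi(\pi-\theta)=-\chi(\theta)$.

We look for outgoing solutions in the form $F=Z(r)G$, following the decoupling method of Taylor \cite{tay}. The system (\ref{sys}) holds if
\begin{gather}
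ih\,\partial_rG=\hat HG,\qquad \hat H=A^*Z, \label{evo}\\
2KZ-\Delta ZA^*Z-ih\big[\Delta\,\partial_rZ+(r-m)Z\big]=A. \label{ric}
\end{gather}
In terms of $x=1/r$ and $r^2Z$, both equations have coefficients smooth on the closed interval $0\le x\le1/R$. Expand the symbol of $Z$ as $z_0+hz_1+\dots$. The leading equation $2Kz_0-\Delta\bar vz_0^2=v$ is solved by $z_0=qv$. Its derivative with respect to $z_0$ is $2S$, so each later equation gives $2Sz_j$ in terms of earlier coefficients. By the escape condition these equations can be solved near the rays, smoothly up to $x=0$. Sum the series asymptotically, and cut it off away from the rays and outside a bounded interval of $u$. The resulting $Z$ satisfies (\ref{ric}) up to a residual $E(r)$ which is $O(h^\infty)$ near the rays, uniformly in $r$.

Let $U(r)$ be the propagator of (\ref{evo}) with $U(R)=1$. The principal symbol of $\hat H$ is real, and equals $H$ near the rays. Therefore $U$ and $U^{-1}$ are bounded uniformly in $h$ and $r\le\infty$. The operator $P(r)=UPU^*$ satisfies $ih\partial_rP=\hat HP-P\hat H^*$. As in Egorov's theorem \cite{zw}, we solve this equation order by order along the flow and bound the remainder by Duhamel's formula. It follows that $P(r)$ is pseudodifferential and microlocalized on $\Lambda_r({\rm supp}f)$, smoothly up to $x=0$.

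The fields $(Ug_j,ZUg_j)$ have the correct boundary data and are supported in a bounded interval of $u$. They solve the first equation of (\ref{sys}) exactly. Their errors in the second obey
\[
\sum_j\|EUg_j\|^2={\rm Tr}\,\big(EP(r)E^*\big)=O(h^\infty)
\]
uniformly in $r$. By (\ref{est}) they give $N_t(\chi)$ up to $O(h^\infty)$ at all times. Since $Z=O(r^{-2})$ and $U(r)=U(\infty)+O(r^{-1})$, with smooth kernels in both remainders,
\begin{equation}
\limsup_{t\to\infty}\big|N_t(\chi)-{\rm Tr}\,\big(\chi P(\infty)\big)\big|=O(h^\infty). \label{red}
\end{equation}

To evaluate this trace we introduce the flux operator $M=1-Z^*\Delta Z$. Equation (\ref{ric}) and its adjoint give $ih\partial_rM=\hat H^*M-M\hat H$ near the rays. Thus $I=P(r)M(r)$ satisfies
\begin{equation}
ih\,\partial_rI=[\hat H,I]+O(h^\infty),\qquad I(\infty)=P(\infty). \label{heis}
\end{equation}
The asymmetry first appears at relative order $h$, so we need $\hat H$ and $M$ to that order. Write $\sigma=a\sin\theta$. For a real function $X(u,\omega,k,s)$ one has
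\begin{equation}
\{\bar v,v\}=-2iB,\qquad \{\bar v,X\}=-2iB\bar vX_s-\sigma X_u, \label{br}
\end{equation}
and we define
\begin{equation}
LX=-BX_s-\frac{\sigma p}{s}X_u .
\end{equation}
The terms of order $h$ in (\ref{ric}) give
\[
2Sz_1=i(\Delta\partial_r+r-m)z_0+i\{K,z_0\}-\tfrac i2\{\Delta,sq^2v\}.
\]
Every contribution on the right is $iv$ times a real function, except the one containing $\{\Delta,v\}=\sigma\Delta_u$. Since $q_u=sq^2\Delta_u/(2S)$, there is a real function $c_1$ such that
\begin{equation}
z_1=ic_1v-\tfrac i2\sigma q_u,\qquad {\rm Re}(\bar vz_1)=-\tfrac12\sigma p\,q_u .
\end{equation}
By (\ref{br}), the coefficient of $h$ in the symbol of $\hat H$ has real part
\begin{equation}
{\rm Re}\Big[\bar vz_1+\frac1{2i}\{\bar v,qv\}\Big]=-B(sq)_s-\sigma p\,q_u=LH .
\end{equation}
The coefficient of $h$ in $Z^*\Delta Z$ is the sum of the three terms
\begin{gather*}
2\Delta\,{\rm Re}(\bar z_0z_1)=-\sigma p\,\Delta qq_u,\qquad
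{\rm Im}\big(\bar z_0\{\Delta,z_0\}\big)=-\sigma p\,\Delta_uq^2,\\
\frac{\Delta}{2i}\{\bar z_0,z_0\}=-B\Delta(sq^2)_s-\sigma p\,\Delta qq_u ,
\end{gather*}
which is $L(\Delta sq^2)$. Hence $M(R)$ has the symbol $T+h\,LT+O(h^2)$, where
\begin{equation}
T=(1-\Delta sq^2)\big|_{r=R}=\frac{2S}{K+S}\Big|_{r=R}
\end{equation}
is the transmission factor of the surface. It equals $1$ on the principal rays and vanishes at the limb $S=0$.

Let $I_0+hI_1$ be the real part of the symbol of $I$ to this order, and put ${\cal D}=\partial_r+\{H,\cdot\}$. The principal symbols are real, so (\ref{heis}) and (\ref{law}) give
\begin{align}
{\cal D}I_0&=0, & I_0(R)&=Tf,\\
{\cal D}I_1&=-\{LH,I_0\}, & I_1(R)&=f\,LT-TBf_s . \label{tr}
\end{align}
The first equation says $I_0=(Tf)\circ\Lambda_r^{-1}$. We solve the second along the rays with $k\ne0$ and $s\ne0$. These have full measure, and they meet neither the axis nor the set $s=0$. The angle $\vartheta=\arg v$ satisfies
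\begin{equation}
\{\vartheta,X\}=2BX_s+\frac{\sigma p}{s}X_u,\qquad
LX=-\tfrac12\{\vartheta,X\}-\frac{\sigma p}{2s}X_u . \label{ang}
\end{equation}
Define a smooth phase $\Theta$ by integrating along the rays:
\begin{equation}
{\cal D}\Theta=\tfrac12\sigma p\,q_u=-a\dot m\,\frac{r\,p\,s\,q^2\sin\theta}{2S},\qquad \Theta(R)=0 .
\end{equation}
Then ${\cal D}(\Theta-\vartheta/2)=-LH$. By the Jacobi identity, the solution of (\ref{tr}) is
\begin{equation}
I_1=\{\Theta-\tfrac12\vartheta,I_0\}+Y\circ\Lambda_r^{-1},\qquad
Y=\frac{\sigma p}{2s}\,(Tf_u-fT_u). \label{sol}
\end{equation}
Here $Y=I_1(R)+\frac12\{\vartheta,Tf\}$ has been evaluated with (\ref{ang}).

The trace in (\ref{red}) equals $(2\pi h)^{-3}\int\chi(I_0+hI_1)\,d\Gamma+O(h^{-1})$, taken at $r=\infty$. The singularity of the dyad on the axis does not affect this formula. Passing to a regular dyad multiplies $G$ by $e^{\mp i\varphi/2}$ and changes $I_1$ by a multiple of $\partial I_0/\partial k$, which integrates to zero. The term with $I_0$ vanishes, because $H$ and $Tf$ are invariant under $(\theta,p)\to(\pi-\theta,-p)$ while $\chi$ is odd.

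In the term with $I_1$ we integrate by parts. The vector field $\{\vartheta,\cdot\}=(W/s)\{p,\cdot\}-(p/s)\{W,\cdot\}$ is locally integrable, but it is singular on the principal rays. Its divergence is
\begin{equation}
B\Big[\partial_W\frac Ws+\partial_p\frac ps\Big]=2\pi B\,\delta(p)\delta(W).
\end{equation}
Since $d\Gamma=du\,d\omega\,dp\,dW\,do$, the boundary terms at the poles carry a factor $\sin\theta$ and vanish. Therefore
\begin{equation}
-\frac12\int\chi\{\vartheta,I_0\}\,d\Gamma
=\pi\int\chi I_0B\,\delta(p)\delta(W)\,d\Gamma+\int I_0\,\chi'\,\frac{W}{2s}\,d\Gamma .
\end{equation}
On $s=0$ the flow is the identity, $T=1$, $k=a\omega\sin^2\theta$ and $B=2a\omega\cos\theta$, whatever the mass does. Collecting terms, we have proved the following.

\medskip
\noindent\emph{For every $a$, every smooth $m(u)$ with $0\le2m<R$, and every emission law (\ref{law}) which satisfies the escape condition,}
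\begin{equation}
\limsup_{t\to\infty}\big|N_t(\chi)-h^{-2}({\cal A}_0+{\cal A}_1)\big|=O(h^{-1}), \label{main}
\end{equation}
\emph{where, with $I_0$ and $\Theta$ evaluated at $r=\infty$,}
\begin{align}
{\cal A}_0&=\frac{a}{4\pi^2}\int\chi\cos\theta\;\omega\,f(u,\omega,a\omega\sin^2\theta,0)\,d\omega\,du\,do, \label{A0}\\
{\cal A}_1&=\frac1{(2\pi)^3}\int\Big[I_0\,\chi'\Big(\frac{W}{2s}-\frac{\partial\Theta}{\partial p}\Big)+(\chi\circ\Lambda)\,Y\Big]d\Gamma . \label{A1}
\end{align}

\medskip
For constant mass the geodesics drop out of (\ref{A1}). In that case $\Theta=T_u=0$, and the flow conserves $\omega,k,s$ and commutes with translations of $u$. Thus $Y$ is a derivative in $u$ while $\chi\circ\Lambda$ is independent of $u$, and $\int I_0\,du=T\int f\,du$. What remains is
\begin{equation}
{\cal A}_1=\frac1{(2\pi)^3}\int Tf\,\chi'\,\frac{W}{2s}\,d\Gamma\qquad(\dot m=0). \label{stat}
\end{equation}

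Let us now take the surface to be at rest in the principal frame, so that its angular velocity is $\Omega=a/(R^2+a^2)$. In this frame $l^\mu$ leaves the surface along the normal. The redshifted comoving energy is
\begin{equation}
\varepsilon=\omega-\Omega k=\frac{K|_{r=R}}{R^2+a^2}
=\frac{(R^2+a^2\cos^2\theta)\,\omega+aW\sin\theta}{R^2+a^2}, \label{eps}
\end{equation}
and the sine of the emission angle is $\sqrt{\Delta s}/K$. Emission which depends only on time, comoving energy and emission angle therefore has $f=f(u,\varepsilon,s)$, supported in $\varepsilon>0$. Let $n(u,\varepsilon)=f(u,\varepsilon,0)$ be the occupation number along the normal. Then (\ref{A0}) becomes
\begin{equation}
{\cal A}_0=\frac{a}{4\pi^2}\int\chi\cos\theta\,\Big(\frac{R^2+a^2}{R^2+a^2\cos^2\theta}\Big)^2do
\int\varepsilon\,n(u,\varepsilon)\,d\varepsilon\,du . \label{closed}
\end{equation}
This contains neither the mass nor the limb darkening. The remainder ${\cal A}_1$ has three properties.

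(i) \emph{If $m$ is constant, then ${\cal A}_1=0$.} Indeed $Tf$ depends only on $u,\varepsilon,s$. By (\ref{eps}), the Jacobian of the change from $\omega$ to $\varepsilon$ at fixed $W$ depends only on $\theta$. The integrand of (\ref{stat}) is then odd in $W$.

(ii) \emph{For any $a$ and $m(u)$, the collimated law $f(u,\varepsilon,s/b^2)$ satisfies the escape condition when the aperture $b$ is small, and ${\cal A}_1=O(b)$ while ${\cal A}_0$ is independent of $b$.} On $s=0$ we have $K=S=\Sigma\omega>0$, and the escape condition follows by continuity of the flow on $0\le x\le1/R$. The diffeomorphism $\Lambda$ fixes the set $s=0$, so $s\circ\Lambda$ is comparable to $s$. The integrand of (\ref{A1}) is thus $O(s^{-1/2})$ and is supported in $s\le Cb^2$. Its integral over $p$ and $W$ is $O(b)$.

(iii) \emph{Let $R>4m_0>0$, and let $f$ be supported in $(1-2m_0/R)\,s<R^2\varepsilon^2$. If $\|m-m_0\|_{C^4}$ is small enough, then for all $|a|\le m_0$ the escape condition holds and}
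\begin{equation}
|{\cal A}_1|\le C\,|a|\,\|m-m_0\|_{C^4}, \label{slow}
\end{equation}
\emph{with $C$ depending only on $f,\chi,R,m_0$.} The norm is needed only on the bounded interval of $u$ crossed by the rays.

To prove (iii), note that $(R^2+a^2)^2/(R^2-2m_0R+a^2)$ increases with $a^2$ when $R>4m_0$. Hence $S>0$ on the support of $f$ at the surface. Outgoing Kerr null geodesics have no turning point beyond the photon region, which lies in $r\le4m_0$ \cite{cha}. So the escape condition holds for $m=m_0$, and by compactness for nearby $m$.

Write $m=m_0+\lambda m_1$ with $\|m_1\|_{C^4}=1$. Pull the first term of (\ref{A1}) back by $\Lambda$, and use polar coordinates in the $(W,p)$ plane. As $\Lambda$ fixes the origin of that plane, the area element cancels the singularity $s^{-1/2}$. The flow and $\Theta$ are bounded in $C^3$ as functions of the initial point and of $(a,\lambda)$. The integrand loses one derivative, so ${\cal A}_1(a,\lambda)$ is bounded in $C^2$, uniformly in $m_1$. It vanishes at $\lambda=0$ by (i). It also vanishes at $a=0$, where $\Theta=Y=0$ and spherical symmetry makes $I_0$ a function of $u,\omega,s$, so that the integrand is odd in $W$. Integrating $\partial_a\partial_\lambda{\cal A}_1$ over a rectangle gives (\ref{slow}).

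Take $\chi=\cos\theta$ and $n\not\equiv0$. In each of the three regimes the dipole of the antineutrino flux has the sign of $a$ at high frequency, and the dipole of the neutrino flux has the opposite sign. The dependence on the sense of rotation noticed in \cite{gda} thus survives the sum over modes, although its exponential profile does not.

In the coefficient (\ref{closed}) we may let $n$ increase to Fermi--Dirac spectra with redshifted temperature $T_*$ and chemical potentials $\pm\mu_*$. The two species together give $\int\varepsilon(n_\nu+n_{\bar\nu})d\varepsilon=\mu_*^2/2+\pi^2T_*^2/6$. The corresponding odd part of the lepton number flux is
\begin{equation}
\Big(\frac{d(N_\nu-N_{\bar\nu})}{du\,do}\Big)_{\rm odd}
=-\frac{a\cos\theta}{2}\Big(\frac{R^2+a^2}{R^2+a^2\cos^2\theta}\Big)^2
\Big(\frac{\mu_*^2}{4\pi^2}+\frac{T_*^2}{12}\Big).
\end{equation}
The last factor is the coefficient of Vilenkin's equilibrium current \cite{vil}. Here it appears in the flux at infinity of a compact star.

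The asymmetry is not produced by the ordering chosen in (\ref{law}). Replace $A^*A$ there by an operator with symbol $s-hB+hc_2$, with $c_2$ smooth and real. By (\ref{tr}), ${\cal A}_0+{\cal A}_1$ changes by
\[
(2\pi)^{-3}\int(\chi\circ\Lambda)\,c_2\,Tf_s\,d\Gamma .
\]
For a black surface $f$ is independent of $s$, apart from a monotone cut-off in a layer at the limb where $T\le\eta$. The change is then $O(\eta)$, and it disappears as the layer shrinks. Outside that layer the source is mirror symmetric, and the asymmetry enters through the term $LT$, which comes from the Weyl equation itself.

There is also a formal check against \cite{lb}, which lies outside our hypotheses. Work to first order in $a$ with constant mass. Take for $Tf$ a function of $\omega$ times the indicator function of the black hole capture region, $\sqrt{\Delta s}\le K$ at $r=3m$. Over this region $\int (W/2s)\,dp\,dW=\frac32\pi a\omega\sin\theta$, so (\ref{stat}) gives ${\cal A}_1=-\frac32{\cal A}_0$. The total corresponds to a difference $-2\pi a\cos\theta/\omega$ between the cross sections of the two helicities. This is half the photon value of \cite{lb}, as expected for spin $\frac12$.

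Our result concerns massless test fields at leading order in the wavelength. For broad emission the relative asymmetry is of order $a/(\varepsilon R^2)$, which is very small for real neutron stars. Rays which graze the surface or fail to escape are excluded, and the cut-offs in angle and energy are removed only after the limit $h\to0$. It remains open to obtain an error estimate uniform up to the limb, and to let $a$ and $R$ vary with time.

\section*{Acknowledgements}
The problem and the one-component solution are due to Garcia de Andrade \cite{gda}. In stationary spacetimes, a shift of spinning rays which is singular on the principal directions, like the one generated here by $\vartheta$, appears in the work of Oancea \cite{oan}.

\end{document}
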